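\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[On a theorem of Fr\'econ, Poizat and Wagner]
{A short proof of a theorem\\ of Fr\'econ, Poizat and Wagner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a connected full Frobenius group with an abelian
Borel of Morley rank $n$ cannot have Morley rank $2n+1$. The case $n=1$ is
Fr\'econ's theorem on bad groups of rank~$3$.
\end{abstract}
\maketitle

\section{Introduction}
Fr\'econ \cite{Fr} eliminated the bad groups of Morley rank $3$, and Poizat
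and Wagner \cite{PW} extended his result to rank $2n+1$ with an abelian Borel
of rank $n$. Both proofs study the set $X=\{z:\exists t\ [z,t]=c\}$ through
the lines it contains at all of its points. We use the lines through a single
point, together with the fact that the Borel containing $c$ normalises $X$.
This gives at once an automorphism which preserves every conjugacy class and
inverts a non-trivial element, and that is absurd. We need no planes or
Fr\'econ sets, no square roots, and no theory of involutive automorphisms. As
in \cite{PW}, the group is not assumed to be simple.

\medskip
\noindent{\em Notation.} We write $g^h=h^{-1}gh$, $[g,h]=g^{-1}g^h$, and
$C(g)$ for the centraliser of $g$. Definable sets may be imaginary and have
parameters. We use the following basic facts on groups of finite Morley rank
\cite[Chapters 4 and 5]{BN}: the rank $RM$ is definable and additive, the
degree is multiplicative on Cartesian products, and a definable group is
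connected if and only if it has degree~$1$.

\section{Full Frobenius groups and bad groups}

\begin{definition}
A {\em connected full Frobenius group} is a connected group $G$ of finite
Morley rank which is covered by the conjugates of a proper definable subgroup
$B$ such that $B\cap B^g=\{1\}$ for all $g\notin B$. These conjugates are
its {\em Borels}.
\end{definition}

These are the {\em groupes malsains} of \cite{PW}; the English name is
Jaligot's \cite{Ja}. From now on $G$ is such a group, and $B$ is abelian of
rank $n$. The two lemmas of this section are classical (see \cite{PW,Wa}, and
\cite[p.~91]{Po} for the double coset argument). We include their proofs.

\begin{lemma}\label{basic}
Let $x\in G\setminus\{1\}$.
\begin{enumerate}
\item The unique Borel containing $x$ is $C(x)$. If $x^g\in C(x)$, then
$g\in C(x)$.
\item $x$ is not conjugate to $x^{-1}$. In particular $x^2\ne1$.
\item The map $(Bg,b)\mapsto b^g$ is a bijection from
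$\{Bg:g\in G\}\times(B\setminus\{1\})$ onto $G\setminus\{1\}$, and $B$ is
infinite and connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By definition $x$ lies in exactly one Borel $A$. If $x^g\in A$, then
$A\cap A^g\ne\{1\}$, so $g\in A$. Hence $C(x)\le A$, with equality because
$A$ is abelian.

(2) If $x^g=x^{-1}$, then $g\in C(x)$ by (1), so $x$ is an involution.
Conjugating $x$ by an element outside $C(x)$ gives an involution
$y\notin C(x)$. Both $x$ and $y$ invert $xy\neq1$, so by (1) they lie in the
abelian group $C(xy)$, a contradiction.

(3) The map is well defined as $B$ is abelian, surjective as the Borels cover
$G$, and injective by (1). Since $G\setminus\{1\}$ has degree $1$, so does
$B\setminus\{1\}$. A finite $B$ would therefore have order $2$, against (2).
So $B$ is infinite of degree~$1$.
\end{proof}

\begin{lemma}\label{two}
If $RM(G)=2n+1$, a definable subgroup $H$ containing $B$ and another Borel is
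equal to $G$.
\end{lemma}

\begin{proof}
The Borels being connected, we may assume that $H$ is connected. Take
$g\in H\setminus B$. As $B\cap B^g=\{1\}$, the subset $BgB$ of $H$ has rank
$2n$, and so does its inverse $Bg^{-1}B$. If $H\ne G$, then $RM(H)=2n$ and
these double cosets meet. So $g^{-1}=bgb'$ with $b,b'\in B$, and
$(gb)^2=b'^{-1}b$ is an element of $B$, non-trivial by Lemma \ref{basic}(2).
Then $gb\in C((gb)^2)=B$, contrary to the choice of $g$.
\end{proof}

Bad groups come from Cherlin's study of groups of small rank. A {\em bad group
of rank $3$} is a connected non-soluble group of Morley rank $3$ with no
definable subgroup of rank $2$. The following results of Cherlin \cite{Ch} and
Nesin \cite{Ne}, collected in \cite[\S\S1--2]{Fr}, serve only to deduce
Corollary \ref{three} from the main theorem.

\begin{fact}\label{bad}
A simple group of Morley rank $3$ is either bad or isomorphic to
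$\mathrm{PSL}_2(K)$ for an algebraically closed field $K$. The quotient of a
bad group of rank $3$ by its centre is a connected full Frobenius group of
rank $3$ with abelian Borels of rank~$1$.
\end{fact}

Fr\'econ builds a plane in such a group, derives an involutive automorphism
from it, and concludes by a theorem of Delahan and Nesin
\cite[Proposition 13.4]{BN}. Poizat and Wagner replace planes by Fr\'econ
sets, which they classify. Wagner \cite{Wa} then shortened the argument for
simple $G$ by working with sets up to smaller rank. He still needs a large set
of centres of symmetry, and an analysis of the elements fixed and inverted by
an involutive automorphism. In rank $3$, Corredor and Deloro \cite{CD} have
given a streamlined exposition of these ideas, with group actions in place of
incidence geometry. The next two sections owe their point of view to
\cite{Wa} and \cite{CD}.

\section{Cones}
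In this section we assume $RM(G)=2n+1$. For definable $U,V\subseteq G$, write
$U\approx V$ if $RM(U\triangle V)<2n$. This equivalence relation is preserved
by translations and by inversion, and is definable on any definable family of
sets.

\begin{definition}
A {\em cone} is a set $Y=\bigcup_{t\in T}C(t)$, where
$T\subseteq G\setminus\{1\}$ is a definable set of rank $n$ in which no two
distinct elements commute.
\end{definition}

A cone is a union of subgroups, so $Y=Y^{-1}$. These subgroups have rank $n$
and meet pairwise trivially, so $RM(Y)=2n$. The next lemma stands in for
simplicity of $G$.

\begin{lemma}\label{kernel}
Let $Y$ be a cone, and $N$ a definable normal subgroup of $G$ with
$gY\approx Y$ for all $g\in N$. Then $N=\{1\}$.
\end{lemma}

\begin{proof}
Suppose not, and put $m=RM(N\cap B)$. Restricting the bijection of Lemma
\ref{basic}(3) to $b\in N$ gives $RM(N)=n+1+m$. A coset $Nz$ meets a Borel $A$
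in at most one coset of $N\cap A$, which has rank $m$. Hence
$RM(Nz\cap Y)\le n+m<RM(N)$ for every $z$. Now consider
$$W=\{(g,z)\in N\times Y: gz\in Y\}.$$
Projecting to $Y$, we get $RM(W)<RM(N)+2n$. But the fibre over each $g\in N$
is $Y\cap g^{-1}Y$, of rank $2n$, so $RM(W)=RM(N)+2n$, a contradiction.
\end{proof}

\begin{proposition}\label{key}
Let $Y$ be a cone and $x\in G$. If $b(Yx)b^{-1}\approx Yx$ for all $b\in B$,
then $x\in B$.
\end{proposition}

\begin{proof}
Suppose $x\notin B$, and consider the definable subgroup
$$S=\{(g,h)\in G\times G: gYh^{-1}\approx Y\}.$$
By hypothesis $(b,xbx^{-1})\in S$ for all $b\in B$. Moreover $S$ is symmetric:
as $Y=Y^{-1}$, taking inverses in $gYh^{-1}\approx Y$ gives
$hYg^{-1}\approx Y$.

So both projections of $S$ contain the distinct Borels $B$ and $xBx^{-1}$, and
are equal to $G$ by Lemma \ref{two}. It follows that $\{g:(g,1)\in S\}$ is
normal in $G$. It is trivial by Lemma \ref{kernel}, and by symmetry so is
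$\{h:(1,h)\in S\}$. Thus $S$ is the graph of an automorphism $\sigma$ of $G$,
with
$$\sigma^2=\mathrm{id}\qquad\mbox{and}\qquad
\sigma(b)=xbx^{-1}\quad\mbox{for all }b\in B.$$

Every element of $G$ is of the form $b^g$ with $b\in B$, and so is conjugate
to its image $\sigma(b^g)=(xbx^{-1})^{\sigma(g)}$. Now take
$b\in B\setminus\{1\}$ and put $u=b^{-1}\sigma(b)$. Then $u\ne1$, since
$x\notin C(b)$, and $u$ is conjugate to $\sigma(u)=\sigma(b)^{-1}b=u^{-1}$.
This contradicts Lemma \ref{basic}(2).
\end{proof}

\begin{remark}
Obtaining an automorphism from two-sided translates is Fr\'econ's idea. The
stabiliser in $G\times G$ and the use of $Y=Y^{-1}$ are in \cite{PW}, and in
\cite{Wa} up to smaller rank. Wagner also notes that the elements conjugate to
their image form a normal subset \cite[Lemma 3.1]{Wa}. What we add is the
invariance under $B$. It supplies enough elements of $S$ without any further
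centre of symmetry, and it gives $\sigma$ explicitly on a Borel, which
determines its action on all conjugacy classes.
\end{remark}

\section{Commutators}
It remains to find a cone contradicting Proposition \ref{key}. The set $X$
below, the bound on its rank and the cosets it contains are taken from
Fr\'econ \cite[\S4]{Fr}, who credits Poizat with a simplification; for
arbitrary $n$ they are in \cite[\S4]{PW}.

\begin{theorem}\label{main}
No connected full Frobenius group with an abelian Borel of Morley rank $n$ has
Morley rank $2n+1$.
\end{theorem}

\begin{proof}
Suppose $RM(G)=2n+1$. As $G$ is not abelian, we can choose $c=[x,y]\ne1$, and
we may assume $B=C(c)$. Then $x\notin B$: otherwise $x^y=xc\in B=C(x)$, and
$y$ would commute with $x$ by Lemma \ref{basic}(1). Put
$$X=\{z\in G:\exists t\ [z,t]=c\}.$$

{\em The set $X$ has rank at most $2n$.} For $z\in X$, the solutions $t$ of
$[z,t]=c$ form a right coset of the Borel $C(z)$. So the fibre of the
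commutator map over $c$ has rank $RM(X)+n$, as does the fibre over any
conjugate of $c$. The conjugacy class $c^G$ has rank $n+1$, and therefore
$$P=\{(z,t)\in G\times G:[z,t]\in c^G\}$$
has rank $RM(X)+2n+1$. As $[t,z]=[z,t]^{-1}$, Lemma \ref{basic}(2) shows that
$P$ is disjoint from its image under exchange of coordinates. Since $G\times G$
is connected, $RM(P)<4n+2$, whence $RM(X)\le2n$.

{\em There is a cone $Y$ with $Yx\subseteq X$.} The set
$T=\{t:[x,t]=c\}=C(x)y$ has rank $n$ and does not contain $1$. If two distinct
$t,t'\in T$ commuted, the Borels $C(t)$ and $C(x)$ would share $t't^{-1}\ne1$
and be equal, giving $c=1$. So $Y=\bigcup_{t\in T}C(t)$ is a cone. For
$t\in T$ and $a\in C(t)$ we have $[ax,t]=[x,t]=c$, so $Yx\subseteq X$.

{\em Conclusion.} Since $X$ has rank at most $2n$ and finite degree, its
definable subsets fall into finitely many $\approx$-classes. The group
$B=C(c)$ normalises $X$, so it permutes these classes by conjugation, with
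definable stabilisers. Being connected, it fixes each of them. In particular
$b(Yx)b^{-1}\approx Yx$ for all $b\in B$. Proposition \ref{key} now gives
$x\in B$, a contradiction.
\end{proof}

\begin{corollary}[Fr\'econ]\label{three}
Bad groups of rank $3$ do not exist. Every simple group of Morley rank $3$ is
isomorphic to $\mathrm{PSL}_2(K)$ for an algebraically closed field $K$.
\end{corollary}

\begin{proof}
Combine Fact \ref{bad} with Theorem \ref{main} for $n=1$.
\end{proof}

The argument does not reach $RM(G)>2n+1$. In that case the bound
$RM(X)<RM(G)$ no longer forces $X$ to have the rank of a cone, and nothing
confines the $B$-conjugates of $Yx$ to finitely many classes.

\begin{thebibliography}{9}

\bibitem{BN} Alexandre Borovik and Ali Nesin.
\newblock {\em Groups of finite Morley rank},
\newblock Oxford Logic Guides 26, Oxford University Press, 1994.

\bibitem{Ch} Gregory Cherlin.
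\newblock Groups of small Morley rank,
\newblock Ann.\ Math.\ Logic, 17(1--2):1--28, 1979.

\bibitem{CD} Luis Jaime Corredor and Adrien Deloro.
\newblock A self-contained guide to Fr\'econ's theorem,
\newblock Rev.\ Colombiana Mat., 55(2):205--210, 2021.

\bibitem{Fr} Olivier Fr\'econ.
\newblock Simple groups of Morley rank $3$ are algebraic,
\newblock J. Amer.\ Math.\ Soc., 31(3):643--659, 2018.
\newblock Section numbers refer to the preprint {\em Bad groups in the sense
of Cherlin}, arXiv:1607.02994.

\bibitem{Ja} \'Eric Jaligot.
\newblock Full Frobenius groups of finite Morley rank and the Feit--Thompson
theorem,
\newblock Bull.\ Symb.\ Logic, 7(3):315--328, 2001.

\bibitem{Ne} Ali Nesin.
\newblock Nonsolvable groups of Morley rank $3$,
\newblock J. Algebra, 124(1):199--218, 1989.

\bibitem{Po} Bruno Poizat.
\newblock {\em Groupes stables},
\newblock Nur al-Mantiq wal-Ma'rifah, 1987.

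\bibitem{PW} Bruno Poizat and Frank O. Wagner.
\newblock Commentaires sur un r\'esultat d'Olivier Fr\'econ,
\newblock arXiv:1609.06229, 2016.

\bibitem{Wa} Frank O. Wagner.
\newblock Bad groups,
\newblock arXiv:1703.01764, 2017.

\end{thebibliography}
\end{document}
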